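\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\SMSO}{\mathsf{SMSO}}
\newcommand{\LMSO}{\mathsf{LMSO}}
\newcommand{\IMSO}{\mathsf{IMSO}}
\newcommand{\Std}{\mathfrak N}
\newcommand{\NN}{\mathbb N}
\newcommand{\two}{\mathbf 2}
\newcommand{\Succ}{\mathsf S}
\newcommand{\Zero}{\mathsf Z}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Dep}{\mathrm{Dep}}
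\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\liff}{\leftrightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\renewcommand{\vec}[1]{\overline{#1}}

\title{Church's Synthesis with Full Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The logic $\SMSO$ of Pradic and Riba turns proofs into finite-state solutions of Church's synthesis. It has no primitive disjunction, implication or universal quantification, and it allows induction only on formulae without computational content. We remove both restrictions and keep finite-state extraction. The resulting logic $\IMSO$ is maximal on the sequents of $\SMSO$: it proves a sequent exactly when that sequent can be added without losing soundness for synthesis, and this is decidable. It is also sound and complete for finite-state distributed synthesis. On the full language, we show that every sound theory with full induction is undecidable, so that no effective one is maximal. With restricted induction, a decidable sound theory exists.
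\end{abstract}

\maketitle

\section{Introduction}

A \emph{deterministic Mealy machine} (DMM) reads an infinite word and emits one output letter after each input letter. Given a formula $\varphi(\vec X;\vec Y)$ of Monadic Second-Order Logic ($\MSO$) over $\omega$-words, Church's synthesis~\cite{Chu57} asks for a DMM $F$ such that $\varphi(B,F(B))$ holds for every input $B$. The problem was solved by B\"uchi and Landweber~\cite{BL69}, using deterministic automata and infinite games.

Pradic and Riba~\cite{PR19a} proposed to obtain $F$ from a proof instead. The main theorem on their intuitionistic system $\SMSO$ has two halves: a proof of $\exists\vec Y\varphi$ yields a DMM for $\varphi$, and if such a DMM exists then $\exists\vec Y\lnot\lnot\varphi$ is provable. They single out two limitations of the system. Its only connectives are $\land$, $\lnot$ and $\exists$, and its induction scheme applies only to formulae with trivial realizers. They later addressed the first limitation by moving to a linear logic $\LMSO$~\cite{PR18}, which they extended to a complete system, proving each sentence or its linear negation~\cite{PR19b}. For the second, they suggest either saturation techniques or giving up finite-state realizers. The difficulty is real, since full induction fails in their model even with infinite-state realizers (Ex.~\ref{ex:parity}).

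In this work, we remove both limitations within ordinary intuitionistic logic. We introduce an extension $\IMSO$ of $\SMSO$ with all connectives and with induction on all formulae. Call a theory \emph{sound} if it proves $\forall\vec X\exists\vec Y\varphi$ only when $\varphi$ is a solvable instance of Church's synthesis. We obtain the following (Thms.~\ref{thm:main} and~\ref{thm:limits}).
\begin{itemize}
\item $\IMSO$ is sound, and DMMs are extracted from its proofs without determinizing automata on $\omega$-words or solving games.
\item On the sequents of $\SMSO$, with free variables of both sorts, $\IMSO$ cannot be improved. It proves such a sequent iff adding the sequent preserves soundness, and this property is decidable.
\item $\IMSO$ is sound and complete for finite-state distributed synthesis, over all acyclic architectures in the sense of Pnueli and Rosner~\cite{PnR90}.
\end{itemize}
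One would most like the second item to hold for all sentences, giving an intuitionistic counterpart of the complete system of~\cite{PR19b}. We show that no effective system achieves this: \emph{every} sound theory with all connectives and full induction is undecidable. Induction is the cause, since with the restricted scheme there is a decidable sound theory with all connectives.

The change behind these results is in the reading of individuals. In~\cite{PR19a} a number is a stream, which a realizer discovers as time passes. Here a number is known from the start. Induction can then be iterated before the input is read, and each iteration only composes finitely many machines. The maximality result shows that, given the other axioms of $\IMSO$, this reading is forced.

Several of our tools are known. The extraction is Kreisel's modified realizability~\cite{Kre59}, with a constant for each DMM; adding such function symbols was proposed in~\cite{PR19a}. Rabinovich~\cite{Rab07} proved that winners and winning strategies of Church's games are $\MSO$-definable from their parameters. The game analysis of \S\ref{sec:compl} is a simple instance of this, and what we add is its connection with provability and maximality. Expressing dependence by an intuitionistic implication is an idea of Abramsky and V\"a\"an\"anen~\cite{AV09}. Our encoding of Turing machines is that of~\cite{PnR90}. Undecidability results for particular intuitionistic systems range from monadic predicate logic~\cite{Kri65} to inquisitive logic~\cite{CK26}, whereas ours concerns all sound extensions at once. Finally, Zach~\cite{Zac04} used Rabin's theorem to decide theories of Kripke models, as we do in \S\ref{sec:decidable}.

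We recall the needed background in \S\ref{sec:prelim}, and present $\IMSO$ and the main results in \S\ref{sec:imso}. In \S\ref{sec:static} we derive some consequences of full induction. Extraction is proved in \S\ref{sec:real}, and completeness and maximality in \S\ref{sec:compl}. Distributed synthesis is treated in \S\ref{sec:dist}, and the limits of decidability in \S\ref{sec:limits}.

\section{Church's Synthesis, $\MSO$ and $\SMSO$}\label{sec:prelim}

\subsection{Notations}
Let $\two=\{0,1\}$. We identify $p$-tuples of subsets of $\NN$ with $\omega$-words (or \emph{streams}) over $\two^p$, and write $0$ for the letter $(0,\dots,0)$. Letters of other finite alphabets are coded by tuples of bits. The prefix of length $n$ of $B$ is $B\restr n$, and the \emph{tail} of $B$ is $B$ without its first letter. The \emph{code} of $\vec n\in\NN^\ell$ is the stream $(\{n_1\},\dots,\{n_\ell\})$.

A function $F$ on streams is \emph{synchronous} if $F(B)\restr n$ depends only on $B\restr n$, for all $n$. A DMM $M:\Sigma\to\Gamma$ has a finite set $Q$ of states, an initial state and a transition function $Q\times\Sigma\to Q\times\Gamma$. We also write $M$ for the synchronous function it induces, and call such functions \emph{finite-state}.

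\subsection{Formulae}
There are individual variables $x,y,\dots$ and set variables $X,Y,\dots$, and $v$ stands for a variable of either sort. The atoms $\alpha$ are $x=y$, $x\le y$, $\Succ(x,y)$, $\Zero(x)$, $Xx$ and $\bot$. Formulae are built from atoms with $\land,\lor,\to,\forall,\exists$, and $\lnot\varphi$ is $\varphi\to\bot$. In the standard model $\Std$, variables range over $\NN$ and its subsets, $\Succ$ is the successor relation, $\Zero$ holds of $0$ only, and connectives are read classically. A formula is \emph{valid} if its universal closure holds in $\Std$. A \emph{Church-realizer} of $\varphi(\vec X;\vec Y)$ is a synchronous $F$ with $\Std\models\varphi(B,F(B))$ for all $B$.

A formula is \emph{basic} if it is built with $\land,\lnot,\exists$ only. These are the formulae of $\SMSO$. It is \emph{negative} if it contains neither $\lor$ nor $\exists$. The \emph{deterministic} (or Harrop) formulae, which include the negative ones, are given by
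\[
\delta\ ::=\ \alpha \mid \delta\land\delta \mid \varphi\to\delta \mid \forall v\,\delta .
\]
A basic formula is \emph{uniformly bounded by $y$} if it has no free individual variable other than $y$, and all its individual quantifiers have the form $\exists x(x\le y\land\cdots)$.

\subsection{The Logic $\SMSO$}
The \emph{arithmetic axioms} say that $\le$ is a partial order, that $\Zero$ holds of exactly one element, that $\Succ$ is total, functional and injective, and that
\[
\lnot(\Succ(x,y)\land\Zero(y)),\qquad \Succ(x,y)\to x\le y,\qquad
\Succ(y,y')\land x\le y'\land\lnot(x=y')\to x\le y .
\]
\emph{Induction} on $\varphi$ is the formula
\[
\forall z\big(\Zero(z)\to\varphi(z)\big)\ \to\ \forall y\,\forall z\big(\Succ(y,z)\to\varphi(y)\to\varphi(z)\big)\ \to\ \forall x\,\varphi(x).
\]
The system $\SMSO$ is intuitionistic natural deduction with equality on basic formulae. It has the arithmetic axioms, and induction and double negation elimination for deterministic formulae, all presented as rules. It also has two comprehension rules. Let $\varphi[\psi/Y]$ result from replacing each atom $Yx$ by $\psi[x/y]$. From $\varphi[\psi/Y]$ one may infer $\lnot\lnot\exists Y\varphi$, and one may infer $\exists Y\varphi$ if $\psi$ is uniformly bounded by $y$.

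We use three known results. The first rests on Siefkes' axiomatization of $\MSO$~\cite{Sie70}.

\begin{thm}[{\cite[\S2.5 and \S3.1]{PR19a}}]\label{thm:glivenko}
If a basic formula $\varphi$ is valid, then $\SMSO\vdash\lnot\lnot\varphi$.
\end{thm}

\begin{prop}[{\cite[\S4.1 and \S4.3]{PR19a}}]\label{prop:bounded}
The functions $B\mapsto\{n\mid\Std\models\psi(B,n)\}$, for $\psi(X_1,\dots,X_p,y)$ uniformly bounded by $y$, are exactly those induced by the DMMs $\two^p\to\two$. Both translations are effective.
\end{prop}

\begin{thm}[{\cite{Buc62,BL69}, see \cite{GTW02}}]\label{thm:games}
Truth in $\Std$ is decidable, and each formula is effectively equivalent to a deterministic parity automaton. A finite parity game splits effectively into two winning regions, and each player has a positional strategy which wins from every position of their region and stays in it. It is decidable whether a formula has a Church-realizer, and if it has one then it has a finite-state one.
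\end{thm}

\section{$\IMSO$: A Synchronous Logic with Full Induction}\label{sec:imso}

By a \emph{theory} we mean a set of sentences closed under two-sorted intuitionistic predicate logic, with equality on individuals. Axioms stand for their universal closures.

\begin{defi}[The Logic $\IMSO$]
The theory $\IMSO_0$ has the arithmetic axioms, induction on deterministic formulae, $\lnot\lnot\alpha\to\alpha$ for atoms $\alpha$, and, for $Y$ not free in $\psi$,
\begin{align}
&\lnot\lnot\exists Y\forall y\,(Yy\liff\lnot\lnot\psi) &&\text{for arbitrary $\psi$,}\tag{NC}\\
&\exists Y\forall y\,(Yy\liff\lnot\lnot\psi) &&\text{for $\psi$ uniformly bounded by $y$.}\tag{SC}
\end{align}
The theory $\IMSO_1$ adds induction on all formulae. The theory $\IMSO$ further adds
\begin{align}
&\Zero(x)\to Xx\lor\lnot Xx,\tag{Hd}\\
&(\nu\to\exists v\,\varphi)\to\exists v\,(\nu\to\varphi)\qquad\text{for $\nu$ negative and $v$ not free in $\nu$.}\tag{IP}
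\end{align}
\end{defi}

Thus $\IMSO_0$ is just $\SMSO$ with all connectives. The axiom (Hd) reflects that a DMM sees the first input letter before it emits anything, and (IP) is the usual independence of premise. These two are included for the sake of maximality.

\subsection{Classical Reasoning}

\begin{lem}\label{lem:classical}
\hfill
\begin{enumerate}
\item $\IMSO_0$ proves every sequent provable in $\SMSO$.
\item $\IMSO_0$ proves every valid negative formula.
\item In $\IMSO_0$, each basic formula is equivalent to some $\exists\vec y\,\exists\vec Y\,\nu$ with $\nu$ negative.
\end{enumerate}
\end{lem}

\begin{proof}
Induction on $\delta$ gives $\lnot\lnot\delta\to\delta$ for deterministic $\delta$. For (1), it remains to derive the comprehension rules. Let $\varphi$ be basic, and put $\varphi_1=\varphi[\psi/Y]$ and $\varphi_2=\varphi[\lnot\lnot\psi/Y]$. A simultaneous induction on $\varphi$ gives $\varphi_1\to\varphi_2$ and $\varphi_2\to\lnot\lnot\varphi_1$. We may assume that $Y$ is not free in $\psi$. Then $\varphi_2$ and $\forall y(Yy\liff\lnot\lnot\psi)$ imply $\varphi$, so the two rules follow from (NC) and (SC).

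For (2), replace $\forall v\,\psi$ by $\lnot\exists v\lnot\psi$ and $\psi\to\psi'$ by $\lnot(\psi\land\lnot\psi')$ throughout a valid negative $\nu$. The result is basic, and it is provably equivalent to $\nu$ because all subformulae of $\nu$ are deterministic. Theorem~\ref{thm:glivenko} and (1) give $\lnot\lnot\nu$, hence $\nu$. Item (3) is an induction, using $\lnot\exists\vec v\,\nu\liff\forall\vec v\lnot\nu$.
\end{proof}

\begin{nota}
An $\MSO$-definable property written in square brackets denotes a negative formula defining it. By Lem.~\ref{lem:classical}(2), the choice of this formula is irrelevant, and valid implications between such properties may be used freely in formal proofs. We call this \emph{classical reasoning}. For instance, (SC) and Prop.~\ref{prop:bounded} give, for each DMM $M$,
\begin{equation}\label{eq:dmm}
\IMSO_0\vdash\forall\vec X\,\exists\vec Y\,[\vec Y=M(\vec X)].
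\end{equation}
\end{nota}

\begin{exa}\label{ex:parity}
$\IMSO_1$ proves $\exists Y\,[\,0\in Y\text{ iff $x$ is even}\,]$ by induction on $x$: start from $\NN$ and take the complement at each step. In the model of~\cite{PR19a}, a realizer would compute $Y$ synchronously from the stream $\{x\}$. None exists, since $\{1\}$ and $\{2\}$ have the same first letter.
\end{exa}

\subsection{The Main Results}

\begin{defi}
A theory is \emph{sound} if, whenever it contains a sentence $\forall\vec X\,\exists\vec Y\varphi$, the formula $\varphi$ has a Church-realizer.

An \emph{$\forall\exists$-sentence} is a sentence $\sigma=\forall\vec x\,\forall\vec X\,\exists\vec y\,\exists\vec Y\gamma$ with $\gamma$ negative. It is \emph{solvable} if for all numbers $\vec n$ and each input letter $a$ there are numbers $\vec m$ and a synchronous $F$ such that $\Std\models\gamma(\vec n,\vec m,B,F(B))$ for all $B$ with $B(0)=a$.
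\end{defi}

By Lem.~\ref{lem:classical}(3) and (IP), the universal closure of any sequent of basic formulae is effectively equivalent in $\IMSO$ to an $\forall\exists$-sentence. When $\vec x$ and $\vec y$ are empty, solvability means that $\gamma$ has a Church-realizer. So items (1) and (2) below extend the two halves of the main theorem of~\cite{PR19a}.

\begin{thm}[Main Theorem]\label{thm:main}
\hfill
\begin{enumerate}
\item From an $\IMSO$-proof of a sentence $\forall\vec X\,\exists\vec Y\varphi$, with $\varphi$ arbitrary, one can extract a finite-state Church-realizer of $\varphi$.
\item For an $\forall\exists$-sentence $\sigma$, the following are equivalent and decidable:
\[
\textup{(a)}\ \ \IMSO\vdash\sigma;\qquad
\textup{(b)}\ \ \sigma\text{ is solvable};\qquad
\textup{(c)}\ \ \IMSO+\sigma\text{ is sound}.
\]
\item For each architecture and specification $\varphi$, the sentence $\Dist(\varphi)$ of Def.~\ref{def:dist} is provable in $\IMSO$ iff $\varphi$ has a finite-state distributed implementation. An implementation can be extracted from any proof.
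\end{enumerate}
\end{thm}

\begin{exa}
Markov's principle $\lnot\lnot\exists x\,Xx\vdash\exists x\,Xx$ is realized in the model of~\cite{PR19a} by marking the first element of $X$. Its $\forall\exists$-form $\forall X\exists y(\lnot\forall x\lnot Xx\to Xy)$ is not solvable, as one sees with $a=0$. Hence it cannot be soundly added to $\IMSO$.
\end{exa}

The equivalence of (a) and (c) does not extend to all sentences, for any effective system.

\begin{thm}\label{thm:limits}
\hfill
\begin{enumerate}
\item Every sound theory $T\supseteq\IMSO_1$ is undecidable. If $T$ is recursively enumerable, then there is a sentence $\chi\notin T$ such that $T+\chi$ is sound.
\item There is a decidable sound theory containing $\IMSO_0$.
\end{enumerate}
\end{thm}

\section{On Numerical Parameters in $\IMSO$}\label{sec:static}

With full induction, anything that is definable from individuals alone can be used constructively.

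\begin{lem}\label{lem:static}
Let $\theta$ be a negative formula without free set variables. Then $\IMSO_1$ proves
\[
\textup{(1)}\ \ \theta\lor\lnot\theta,\qquad
\textup{(2)}\ \ \exists P\,\forall t\,(Pt\liff\theta),\qquad
\textup{(3)}\ \ \lnot\forall\vec y\,\lnot\theta\to\exists\vec y\,\theta .
\]
\end{lem}

\begin{proof}
Take a deterministic parity automaton for $\theta$, reading codes of tuples. There are $d,\pi\ge1$ such that the words $0^g$ and $0^{g+\pi}$ act in the same way on its states whenever $g\ge d$. So the truth of $\theta(\vec n)$ depends only on the order type of $\vec n$ and on the lengths of the finite blocks of $0$'s in its code, counted up to the threshold $d$ and modulo $\pi$. By classical reasoning, $\theta$ is equivalent to a combination by $\land$ and $\lnot$ of formulae
\begin{equation}\label{eq:atoms}
[e\le x],\qquad [x\equiv e \bmod \pi],\qquad [x+e\le y],
\end{equation}
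where $e$ is a constant. If $\theta$ is closed, it is equivalent to $\bot$ or to $\lnot\bot$.

(1) It suffices to treat the formulae~\eqref{eq:atoms}. Induction gives $\Zero(x)\lor\exists y\,\Succ(y,x)$, and $e$ uses of this decide $[e\le x]$. Induction on $x$ gives $\bigvee_{e<\pi}[x\equiv e\bmod\pi]$. Finally we prove $\forall y([x+e\le y]\lor\lnot[x+e\le y])$ by induction on $x$. The base case is that of $[e\le y]$. In the step from $x$ to $x+1$, either $y$ is zero and the inequality fails, or $y$ has a predecessor, to which the induction hypothesis applies.

(2) Boolean operations on sets are DMMs, so by~\eqref{eq:dmm} it again suffices to treat~\eqref{eq:atoms}. If $t$ does not occur, then (1) lets us choose $P=\emptyset$ or $P=\NN$. If $t$ is the only variable, then $P$ is ultimately periodic, hence produced by a DMM without input. There remain the sets $P_x=\{t\mid x+e\le t\}$ and $P_x=\{t\mid t+e\le x\}$, which we obtain by induction on $x$. The set $P_0$ has just been treated. In both cases $t+1\in P_{x+1}$ iff $t\in P_x$. Thus the stream $P_{x+1}$ is $P_x$ prefixed with one bit. This bit is decided by (1), and prefixing a given bit is a DMM.

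(3) By iteration, we may assume that $\vec y$ is a single variable $y$. Let $\vec x$ be the other free variables and let $K=d+\pi$. Since $\le$ is decidable and $\Succ$ is total, there is provably a $z$ with $K\le z$ and $x_i+K\le z$ for all $i$. A witness $y>z$ for $\theta$ can be decreased by $\pi$. So by classical reasoning, $\forall y(y\le z\to\lnot\theta)$ implies $\forall y\lnot\theta$. On the other hand, (1) and induction on $z$ give $\exists y\,\theta\lor\forall y(y\le z\to\lnot\theta)$. The claim follows.
\end{proof}

\section{The Realizability Interpretation of $\IMSO$}\label{sec:real}

\subsection{Terms}
We use G\"odel's System~T, with a unit type $\mathbf 1$, a type $\Nat$, products, function types, and recursors $\rec$ at all types. We add a base type $\Str$, a constant $\hd:\Str\to\Nat$, and a constant $M:\Str^r\to\Str$ for each DMM $M:\two^r\to\two$ with $r\ge0$. Terms are interpreted in the full set-theoretic type structure, with $\sem{\Str}=\two^\omega$ and $\sem{\hd}(B)=B(0)$. Every type has a closed term, which we write $\bullet$.

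Although terms may use recursion at higher types, they define only finite-state functions on streams.

\begin{lem}[Definability]\label{lem:def}
Let $a\in\two^p$. From a closed term $t$ of type $\Str^p\to\Nat$ one can compute a number $m$ such that $\sem t(B)=m$ whenever $B(0)=a$. From a closed term $t$ of type $\Str^p\to\Str$ one can compute a DMM $F$ such that $\sem t(B)=F(B)$ whenever $B(0)=a$.
\end{lem}

\begin{proof}
Fix a standard numbering $(F_e)_{e\in\NN}$ of the DMMs $\two^p\to\two$. For each DMM $M:\two^r\to\two$, the product construction gives a primitive recursive function taking $e_1,\dots,e_r$ to an index of
\[
B\ \mapsto\ M(F_{e_1}(B),\dots,F_{e_r}(B)).
\]
The function taking $e$ to the first output of $F_e$ on the letter $a$ is also primitive recursive. In $t$, replace $\Str$ by $\Nat$, and replace the constants $M$ and $\hd$ by terms for these functions. This gives a term $t^a$ of pure System~T.

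Fix $B$ with $B(0)=a$, and define a logical relation $\sim$ between the two interpretations. It is equality at $\mathbf 1$ and $\Nat$. At $\Str$, let $e\sim C$ iff $F_e(B)=C$. Pairs are related componentwise, and functions are related if they take related arguments to related values. Each constant is related to its translation. For $M$ and $\hd$ this holds by construction, and for $\rec$ it follows by induction on the numerical argument. By induction on terms, $\sem{t^a}\sim\sem t$.

Apply $t^a$ to indices of the $p$ projections. This gives a closed term of type $\Nat$ of System~T, which does not depend on $B$ and evaluates to a numeral. That numeral is related to $\sem t(B)$, so it is the required number or an index of the required machine.
\end{proof}

\subsection{Adequacy}
Let $\tau_v$ be $\Nat$ or $\Str$ according to the sort of $v$. To each formula we assign a type:
\begin{gather*}
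|\alpha|=\mathbf 1,\qquad |\varphi\land\psi|=|\varphi|\times|\psi|,\qquad |\varphi\lor\psi|=\Nat\times|\varphi|\times|\psi|,\\
|\varphi\to\psi|=|\varphi|\to|\psi|,\qquad |\forall v\,\varphi|=\tau_v\to|\varphi|,\qquad |\exists v\,\varphi|=\tau_v\times|\varphi|.
\end{gather*}
For a sentence $\varphi$ with parameters in $\Std$ and an element $r$ of type $|\varphi|$, we define $r\Vdash\varphi$ by
\[
\begin{array}{r@{\quad\text{iff}\quad}l}
r\Vdash\alpha & \Std\models\alpha,\\
(r,s)\Vdash\varphi\land\psi & r\Vdash\varphi\text{ and }s\Vdash\psi,\\
(i,r,s)\Vdash\varphi\lor\psi & (i\ne0\text{ and }r\Vdash\varphi)\text{ or }(i=0\text{ and }s\Vdash\psi),\\
f\Vdash\varphi\to\psi & f(r)\Vdash\psi\text{ for all }r\Vdash\varphi,\\
f\Vdash\forall v\,\varphi & f(u)\Vdash\varphi[u/v]\text{ for all }u,\\
(u,r)\Vdash\exists v\,\varphi & r\Vdash\varphi[u/v].
\end{array}
\]
The number $i$ is the \emph{tag} of the disjunction. Since all types are inhabited and function spaces are full, induction on $\varphi$ (with the axiom of choice) shows that $\varphi$ has a realizer iff $\Std\models\varphi$. If $\delta$ is deterministic then $|\delta|$ denotes a singleton, so $\bullet$ realizes $\delta$ iff $\delta$ is true.

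\begin{thm}[Adequacy]\label{thm:adeq}
From an $\IMSO$-proof of a sentence $\varphi$ one can compute a closed term $t$ with $\sem t\Vdash\varphi$.
\end{thm}

\begin{proof}
The rules of intuitionistic logic are handled as always in modified realizability (see \cite[\S3.4]{Tro73}). We check the axioms, leaving abstractions over their free variables implicit.

The equality axioms for atoms, the axioms $\lnot\lnot\alpha\to\alpha$ and (NC), and all arithmetic axioms except $\exists y\,\Zero(y)$ and $\exists y\,\Succ(x,y)$ are true and deterministic. They are realized by $\bullet$. The two exceptions are realized by $(0,\bullet)$ and $(x+1,\bullet)$. An instance of (SC) with free variables $\vec X$ is realized by $(M(\vec X),\bullet)$, with $M$ given by Prop.~\ref{prop:bounded}. The axiom (Hd) is realized by $\lambda u.(\hd\,X,\bullet,\bullet)$. The axiom (IP) is realized by $\lambda f.(u,\lambda w.r)$, where $(u,r)=f\,\bullet$. Finally, induction is realized by
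\[
\lambda f\,g\,x.\ \rec\ (f\,0\,\bullet)\ \big(\lambda y\,r.\ g\,y\,(y+1)\,\bullet\,r\big)\ x,
\]
as one checks by induction on the value of $x$.
\end{proof}

\begin{cor}\label{cor:extract}
From an $\IMSO$-proof of a sentence $\forall\vec x\,\forall\vec X\,\exists\vec y\,\exists\vec Y\varphi$, numbers $\vec n$ and a letter $a$, one can compute numbers $\vec m$ and a DMM $F$ such that $\Std\models\varphi(\vec n,\vec m,B,F(B))$ whenever $B(0)=a$.
\end{cor}

\begin{proof}
Apply the extracted term to the numerals $\vec n$ and to the variables $\vec X$. Use Lem.~\ref{lem:def} on the components which witness $\vec y$ and $\vec Y$, and recall that realized formulae are true.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(1)]
Corollary~\ref{cor:extract} gives a DMM $F_a$ for each first letter $a$. The machine which reads $a$ and behaves as $F_a$ is a Church-realizer.
\end{proof}

\section{Completeness and Maximality}\label{sec:compl}

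We now prove Thm.~\ref{thm:main}(2). Fix $\sigma=\forall\vec x\,\forall\vec X\,\exists\vec y\,\exists\vec Y\gamma$. Let $\Sigma$ and $\Gamma$ be the alphabets of $\vec X$ and $\vec Y$, and let $\Pi$ be the alphabet of the codes of tuples $(\vec n,\vec m)$. Take a deterministic parity automaton with states $Q$, initial state $s_0$ and transition function
\[
\partial:Q\times\Pi\times\Sigma\times\Gamma\to Q
\]
which, for $c$ the code of $(\vec n,\vec m)$, accepts $(c,B,C)$ iff $\Std\models\gamma(\vec n,\vec m,B,C)$.

\subsection{Winning Regions}
Consider the parity game in which, from a state $s$, Opponent chooses $a\in\Sigma$, Proponent answers $b\in\Gamma$, and the play moves to $\partial(s,0,a,b)$. Let $W_\infty\subseteq Q$ be the set of states from which Proponent wins, and let $f:Q\times\Sigma\to\Gamma$ be her positional strategy. For $d\in\Pi$ and $W\subseteq Q$, let
\[
\Pre_d(W)=\{s\mid\forall a\in\Sigma\ \exists b\in\Gamma\ \ \partial(s,d,a,b)\in W\}.
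\]
Note that $\Pre_0(W_\infty)=W_\infty$. A code $c=c_0c_1\cdots$ is eventually $0$, so there is a unique sequence $(W_t)_{t\in\NN}$ such that
\[
W_t=\Pre_{c_t}(W_{t+1})\ \text{ for all }t,\qquad W_t=W_\infty\ \text{ for all large }t.
\]
This description shows that $W_t$ is $\MSO$-definable from $\vec n,\vec m,t$. Call $(\vec n,\vec m)$ \emph{good for $a$} if $\partial(s_0,c_0,a,b)\in W_1$ for some $b$. We consider a fourth condition:
\begin{center}
(d)\quad for all $\vec n$ and all $a\in\Sigma$, there is $\vec m$ such that $(\vec n,\vec m)$ is good for $a$.
\end{center}
It is expressed by an $\MSO$-sentence computable from $\sigma$, so it is decidable.

\subsection{From Winning Regions to Proofs}

\begin{lem}\label{lem:da}
If \textup{(d)} holds then $\IMSO\vdash\sigma$.
\end{lem}

\begin{proof}
We define a DMM $M$ with states $Q$, initial state $s_0$ and input alphabet $\Pi\times\mathcal P(Q)\times\Sigma$. In state $s$ and on input $(d,W,a)$, it outputs a letter $b$ and moves to $\partial(s,d,a,b)$. If $d=0$, $W=W_\infty$ and $s\in W_\infty$, then $b=f(s,a)$. Otherwise $b$ is a fixed letter with $\partial(s,d,a,b)\in W$ if there is one, and is $0$ if there is none.

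Let $(\vec n,\vec m)$ be good for $B(0)$, and run $M$ on $B$ together with the stream
\[
A(\vec n,\vec m)=(c_t,W_{t+1})_{t\in\NN}.
\]
Its states $s_t$ form the run of the automaton on $c$, $B$ and the output of $M$. We have $s_t\in W_t$ for all $t\ge1$. Indeed, $f$ stays within $W_\infty$, and in the other case a suitable letter $b$ exists: by goodness at time $0$, and because $s_t\in\Pre_{c_t}(W_{t+1})$ at later times. So from some time on $M$ follows $f$ inside $W_\infty$, and the run is accepting. Hence for each $a$ the following negative formula is valid:
\begin{equation}\label{eq:correct}
[(\vec x,\vec y)\text{ is good for }a]\land[\vec X(0)=a]\land[\vec P=A(\vec x,\vec y)]\land[\vec Y=M(\vec P,\vec X)]\ \to\ \gamma .
\end{equation}

Now reason in $\IMSO$, given $\vec x$ and $\vec X$. By (Hd), we may argue by cases on the letter $a=\vec X(0)$. By (d) and classical reasoning, $\lnot\forall\vec y\,\lnot[(\vec x,\vec y)\text{ is good for }a]$. Lemma~\ref{lem:static}(3) gives a good $\vec y$, Lem.~\ref{lem:static}(2) gives $\vec P$ with $[\vec P=A(\vec x,\vec y)]$, and~\eqref{eq:dmm} gives $\vec Y$ with $[\vec Y=M(\vec P,\vec X)]$. We conclude by~\eqref{eq:correct}.
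\end{proof}

\begin{rem}\label{rem:uniform}
Corollary~\ref{cor:extract} gives one machine for each value of $\vec x$. The proof above gives a single machine for all values, at the price of solving a game. It reads the advice $A(\vec n,\vec m)$, which a finite automaton computes from right to left on the code of $(\vec n,\vec m)$.
\end{rem}

\subsection{From Soundness to Winning Regions}
If $\sigma$ is added as an axiom, nothing says that its witnesses $\vec y$ are chosen at time $0$. However, Lem.~\ref{lem:static} lets us derive an instance of Church's synthesis in which Proponent must announce her advice one step ahead, and this is enough for Opponent.

For fixed $\vec n$, let $\gamma_{\vec n}(\vec X;\vec P,\vec H,\vec Y)$ be a negative formula saying that for some $\vec m$:
\[
\vec P\text{ is the code $c$ of }(\vec n,\vec m),\qquad
\vec H(t)=(c_{t+1},W_{t+2})\text{ for all }t,\qquad
\gamma(\vec n,\vec m,\vec X,\vec Y).
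\]

\begin{lem}\label{lem:announce}
If $\gamma_{\vec n}$ has a Church-realizer for every $\vec n$, then \textup{(d)} holds.
\end{lem}

\begin{proof}
Let $F$ be a Church-realizer of $\gamma_{\vec n}$, and suppose that no $(\vec n,\vec m)$ is good for $a$. We build an input $B$ letter by letter, starting with $B(0)=a$.

Suppose that $B\restr t$ has been chosen, with $t\ge1$. It determines the first $t$ letters of the outputs $\vec P,\vec H,\vec Y$, and hence the state $s_t$ of the automaton after $t$ letters of $(\vec P,B,\vec Y)$. Each infinite extension of $B\restr t$ yields a code $c$ and a sequence $(W_i)_i$. These may vary with the extension, but $(c_t,W_{t+1})=\vec H(t-1)$ does not, and neither does $W_t=\Pre_{c_t}(W_{t+1})$.

We maintain the invariant $s_t\notin W_t$. It holds for $t=1$, since no tuple is good for $a$. If it holds for $t$, then by definition of $\Pre$ we can choose $B(t)$ such that $\partial(s_t,c_t,B(t),b)\notin W_{t+1}$ for all $b$. Since $\vec P(t)=c_t$, we get $s_{t+1}\notin W_{t+1}$.

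Continue until a time $t\ge1$ at which each track of $\vec P\restr t$ contains a $1$. Such a time exists, for otherwise we would build an infinite input on which $\vec P$ is not a code. From then on $\vec P$ is $0$ whatever the input. So $W_t=W_\infty$ and $s_t\notin W_\infty$. Choose the rest of $B$ by Opponent's winning strategy from $s_t$, played against the output $\vec Y$. The resulting run is rejecting, so $\gamma(\vec n,\vec m,B,\vec Y)$ fails for the tuple coded by $\vec P$. This contradicts the choice of $F$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(2)]
Condition (a) implies (b) by Cor.~\ref{cor:extract}, and implies (c) by Thm.~\ref{thm:main}(1). Condition (d) is decidable and implies (a) by Lem.~\ref{lem:da}. By Lem.~\ref{lem:announce}, it remains to see that each of (b) and (c) gives a Church-realizer of every $\gamma_{\vec n}$.

Under (b), the realizer reads the first letter and chooses $\vec m$ and $F$ accordingly. It then outputs the fixed streams $\vec P,\vec H$ together with $F(B)$.

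Under (c), we reason in $\IMSO+\sigma$. The arithmetic axioms give $\vec x$ with $[\vec x=\vec n]$. Given $\vec X$, the axiom $\sigma$ provides $\vec y$ and $\vec Y$, and Lem.~\ref{lem:static}(2) provides $\vec P$ and $\vec H$. This proves $\forall\vec X\,\exists\vec P\,\exists\vec H\,\exists\vec Y\gamma_{\vec n}$, and soundness gives the realizer.
\end{proof}

\section{Distributed Synthesis}\label{sec:dist}

An \emph{architecture} on inputs $\vec X$ and outputs $Y_1,\dots,Y_q$ assigns to each $Y_j$ a tuple $\vec V_j$ of \emph{visible} variables, taken from $\vec X,Y_1,\dots,Y_{j-1}$. A \emph{finite-state distributed implementation} of $\varphi(\vec X;\vec Y)$ is a family of DMMs $M_j$ such that the equations $Y_j=M_j(\vec V_j)$ define a Church-realizer of $\varphi$. Church's synthesis is the case $\vec V_j=\vec X$.

\begin{defi}\label{def:dist}
Let $\vec V=_t\vec A$ be a negative formula saying that $\vec V$ and $\vec A$ agree at all positions $\le t$. Let $\varphi^+$ be a negative formula saying that $\varphi$ holds of the tails of $\vec X$ and $\vec Y$. We put
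\begin{align*}
\Dec(\vec A)&\ :=\ \textstyle\bigwedge_i\forall t\,(A_it\lor\lnot A_it),\\
\Dep(\vec V;Y)&\ :=\ \forall\vec A\,\forall t\,\Big(\Dec(\vec A)\to\big(\vec V=_t\vec A\to Yt\big)\lor\big(\vec V=_t\vec A\to\lnot Yt\big)\Big),\\
\Dist(\varphi)&\ :=\ \textstyle\forall\vec X\,\exists\vec Y\,\Big(\varphi^+\land\bigwedge_j\Dep(\vec V_j;Y_j)\Big).
\end{align*}
\end{defi}

The formula $\Dep$ is classically valid. Intuitionistically, it says that $Y(t)$ can be found from a description of $\vec V$ up to $t$. We pass to tails because (Hd) makes position $0$ visible to every process. The next two lemmas prove Thm.~\ref{thm:main}(3).

\begin{lem}\label{lem:distcompl}
If $\varphi$ has a finite-state distributed implementation, then $\IMSO_1\vdash\Dist(\varphi)$.
\end{lem}

\begin{proof}
Let $M_j^+$ output $0$ on its first letter and then run $M_j$ on the tail of its input. Given $\vec X$, repeated use of~\eqref{eq:dmm} gives $\vec Y$ with $[Y_j=M_j^+(\vec V_j)]$ for all $j$. Then $\varphi^+$ follows by classical reasoning.

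To prove $\Dep(\vec V_j;Y_j)$, assume $\Dec(\vec A)$. By induction on $t$ we obtain
\[
\textstyle\bigvee_s\ [M_j^+\text{ is in state $s$ after reading }\vec A\restr t],
\]
where $s$ ranges over the states of $M_j^+$. The step is a case analysis on $s$ and on the letter $\vec A(t)$, which $\Dec(\vec A)$ allows. In each of these cases, the output $b$ of $M_j^+$ on $\vec A$ at time $t$ is a known bit, and classical reasoning gives $\vec V_j=_t\vec A\to[Y_j(t)=b]$.
\end{proof}

\begin{lem}
From an $\IMSO$-proof of $\Dist(\varphi)$ one can compute a finite-state distributed implementation of $\varphi$.
\end{lem}

\begin{proof}
Take the term given by Thm.~\ref{thm:adeq}, and consider only inputs with first letter $0$. By Lem.~\ref{lem:def}, the witnesses $\vec Y$ are computed on these inputs by a DMM $F$.

Fix $j$, $t$ and a word $w$ of length $t+1$ over the alphabet of $\vec V_j$. The streams $\vec A=w0^\omega$ are denoted by closed terms. So is a realizer of $\Dec(\vec A)$, since its tags are given by a finite table. Apply the component realizing $\Dep(\vec V_j;Y_j)$ to $\vec A$, to the numeral $t$ and to this realizer. The tag of the result is a term of type $\Nat$ with only $\vec X$ free, so by Lem.~\ref{lem:def} it is constant. The disjunct it selects is true. Therefore $Y_j(t)$ has the same value on all inputs for which $\vec V_j\restr(t+1)=w$.

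Let $G(B)$ be the tail of $F(0B)$. This is a finite-state Church-realizer of $\varphi$. The first letters that we removed do not depend on $B$. Hence, along the behaviours $(B,G(B))$, the bit $Y_j(t)$ is still a function of $\vec V_j\restr(t+1)$. Let $L_j$ be the set of words $\vec V_j\restr(t+1)$, over all $t$ and all behaviours with $Y_j(t)=1$. It is effectively regular, as a letter-to-letter image of a regular language. Let $M_j$ output $1$ exactly when the word read so far is in $L_j$. Then $Y_j=M_j(\vec V_j)$ along every behaviour of $G$. These equations determine $\vec Y$ from $\vec X$, so they define $G$.
\end{proof}

\section{The Limits of Decidability}\label{sec:limits}

\subsection{Sound Theories with Full Induction}
The undecidability of distributed synthesis already makes $\IMSO$ undecidable. To reach all sound extensions, we show that for a suitable unimplementable $\varphi$, the sentence $\Dist(\varphi)$ provably implies an unsolvable instance of Church's synthesis.

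Let $e$ be a Turing machine started on a blank one-way tape, with halting configurations repeated forever. Its configurations are streams $\kappa_0,\kappa_1,\dots$ over an alphabet $\Delta=\two^r$. They obey a local rule
\[
\kappa_{n+1}(i)=\rho\big(\kappa_n(i-1),\kappa_n(i),\kappa_n(i+1)\big),
\]
where position $-1$ holds a fixed letter by convention. A letter is \emph{rejecting} if it carries the rejecting state.

Consider the architecture with inputs $X_1,X_2$ and two $r$-tuples of outputs $\vec Y_1,\vec Y_2$, in which $\vec Y_j$ sees only $X_j$. The specification $\varphi_e$ says that if $X_1=\{n_1\}$ and $X_2=\{n_2\}$, then the streams $u_j(i)=\vec Y_j(n_j+i)$ satisfy the following:
\begin{enumerate}
\item[(i)] if $n_1=0$, then $u_1=\kappa_0$;
\item[(ii)] if $n_1=n_2$, then $u_1=u_2$;
\item[(iii)] if $n_1=n_2+1$, then $u_1(i)=\rho(u_2(i-1),u_2(i),u_2(i+1))$ for all $i$;
\item[(iv)] no letter of $u_1$ is rejecting.
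\end{enumerate}
This is $\MSO$-definable, since the positions compared are at distance at most $2$.

\begin{lem}\label{lem:accept}
If $e$ accepts, then $\IMSO_1\vdash\Dist(\varphi_e)$.
\end{lem}

\begin{proof}
Suppose that $e$ accepts after $h$ steps. Each process waits for the first $1$ of its input, say at time $n$, and then prints $\kappa_n=\kappa_{\min(n,h)}$. There are finitely many such streams, each ultimately constant, so this is a finite-state implementation. Apply Lem.~\ref{lem:distcompl}.
\end{proof}

\begin{lem}\label{lem:reject}
If $e$ rejects, then $\IMSO_1+\Dist(\varphi_e)$ is not sound.
\end{lem}

\begin{proof}
Let $\kappa_h(i_0)$ be rejecting and put $k=h+i_0$. A \emph{table} is a pair of maps
\[
g_1,g_2:\{0,\dots,h\}\times\{0,\dots,k\}\to\Delta .
\]
A pair $(n_1,n_2)\in\{0,\dots,h\}^2$ \emph{refutes} the table if $\varphi_e$ is false whenever $X_j=\{n_j\}$ and $\vec Y_j(t)=g_j(n_j,t)$ for $j=1,2$ and all $t\le k$.

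Every table is refuted by some pair. Suppose not. We show by induction on $n\le h$ that
\[
g_1(n,t)=g_2(n,t)=\kappa_n(t-n)\qquad\text{for }n\le t\le k.
\]
For $n=0$, use (i) and (ii) with the pair $(0,0)$. For the step, use (iii) with the pair $(n+1,n)$, noting that it determines $\vec Y_1(t)$ from the values of $\vec Y_2$ at times $\le t$. Then use (ii) with the pair $(n+1,n+1)$. It follows that $g_1(h,k)$ is rejecting, so $(h,h)$ refutes the table by (iv), a contradiction.

Now reason in $\IMSO_1+\Dist(\varphi_e)$. Given $X_1,X_2$, take $\vec Y_1,\vec Y_2$ as in $\Dist(\varphi_e)$, and write $E_j^n$ for $[X_j=\{n+1\}]$. For each $n\le h$, Lem.~\ref{lem:static} gives a set $A=\{n+1\}$ with $\Dec(A)$. For each $t\le k$, apply the formulae $\Dep$ for the $r$ variables of $\vec Y_j$ to this $A$ and to the position $t+1$. We get
\[
\textstyle\bigvee_{b\in\Delta}\big(E_j^n\to[\vec Y_j(t+1)=b]\big).
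\]
Distributing these finitely many disjunctions gives a disjunction over all tables of
\[
\textstyle\bigwedge_{j,n,t}\big(E_j^n\to[\vec Y_j(t+1)=g_j(n,t)]\big).
\]
For each table, choose a refuting pair $(n_1,n_2)$. From $\varphi_e^+$, classical reasoning gives $\lnot(E_1^{n_1}\land E_2^{n_2})$. In each case~\eqref{eq:dmm} gives a constant stream $\vec U$ whose letter codes that pair. We have thus proved
\[
\forall X_1\forall X_2\,\exists\vec U\ \big[\vec U(0)\text{ codes a pair }(n_1,n_2)\in\{0,\dots,h\}^2\text{ such that }\lnot(E_1^{n_1}\land E_2^{n_2})\big].
\]
This specification has no Church-realizer. Indeed, the inputs $(\{n_1+1\},\{n_2+1\})$ all have the same first letter, so a synchronous function gives them all the same $\vec U(0)$. It then fails on the input which this letter names.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:limits}(1)]
Let $T\supseteq\IMSO_1$ be sound. By Lems.~\ref{lem:accept} and~\ref{lem:reject}, the set $\{e\mid\Dist(\varphi_e)\in T\}$ contains all accepting machines and no rejecting machine. These two sets of machines are recursively inseparable, so $T$ is undecidable.

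Suppose moreover that $T$ is recursively enumerable. Then the set of sentences $\chi$ for which $T+\chi$ is not sound is recursively enumerable: list the theorems of $T+\chi$ of the form $\forall\vec X\exists\vec Y\varphi$, and test each of them by Thm.~\ref{thm:games}. This set is disjoint from $T$. It cannot be the complement of $T$, since $T$ would then be decidable. Any $\chi$ outside both sets is as required.
\end{proof}

\subsection{A Decidable Theory with Restricted Induction}\label{sec:decidable}
We use Rabin's theorem~\cite{Rab69} that the monadic second-order theory of the tree $\NN^*$ with its prefix order is decidable.

\begin{proof}[Proof of Thm.~\ref{thm:limits}(2)]
For $U\subseteq\NN^*$ and a branch $\beta\in\NN^\omega$, let $U_\beta=\{t\mid\beta\restr t\in U\}$. We define a Kripke model with constant domains. Its worlds are a root and, above the root, the branches $\beta$, which are pairwise incomparable. Set variables range over all $U\subseteq\NN^*$. Individual variables range over those $u\subseteq\NN^*$ such that every $u_\beta$ is a singleton, which we identify with its element. A branch $\beta$ forces an atom if the atom holds in $\Std$ of the values $u_\beta,U_\beta$. The root forces an atom if all branches do. Equality is then a congruence at each world. Let $T$ be the theory consisting of the sentences forced at the root.

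\emph{$T$ contains $\IMSO_0$.} Each branch $\beta$ is a maximal world, and the maps $u\mapsto u_\beta$ and $U\mapsto U_\beta$ are onto. So $\beta$ forces a formula iff that formula holds in $\Std$ of the corresponding values. Next, by induction on a deterministic $\delta$, the root forces $\delta$ as soon as all branches do. In the case of $\varphi\to\delta$, if the root forces $\varphi$ then all branches force $\varphi$, hence $\delta$, and the induction hypothesis applies. Thus $T$ contains all true deterministic sentences. These include all axioms of $\IMSO_0$ except $\exists y\,\Zero(y)$, $\exists y\,\Succ(x,y)$ and (SC). The first is witnessed by the singleton of the empty word, and the second by the set of children of the nodes in $x$. For (SC), let $M$ be given by Prop.~\ref{prop:bounded}. Given $\vec U$, let $V$ contain a node $w$ iff the last output of $M$ is $1$ on the sequence of $\vec U$-labels of the prefixes of $w$. Then $V_\beta=M(\vec U_\beta)$ for every $\beta$, so $V$ is a witness.

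\emph{$T$ is decidable.} Represent a branch by its set of prefixes. Both domains, and the forcing of atoms at a branch, are then definable in the monadic logic of $\NN^*$. By induction, forcing of any formula at a branch or at the root is effectively definable, and Rabin's theorem applies.

\emph{$T$ is sound.} Suppose that the root forces $\forall\vec X\exists\vec Y\varphi$, with $p$ inputs. Identify $\two^p$ with $\{0,\dots,2^p-1\}$ and fix $a\in\two^p$. Let $\vec U$ label the empty word by $a$, and each node $wi$ by $i\bmod 2^p$. There is $\vec V$ such that the root forces $\varphi(\vec U,\vec V)$, so that $\Std\models\varphi(\vec U_\beta,\vec V_\beta)$ for all $\beta$. If $B(0)=a$ and $\beta$ is the tail of $B$, then $\vec U_\beta=B$, and $\vec V_\beta(t)$ depends only on $B\restr(t+1)$. Letting $a$ vary, the maps $B\mapsto\vec V_\beta$ form a Church-realizer of $\varphi$.
\end{proof}

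\section{Conclusion}

Finite-state extraction for Church's synthesis requires no restriction on connectives or on induction. The logic $\IMSO$ proves every sequent of the language of $\SMSO$ that can be soundly added to it, and it also covers distributed synthesis. Either of the two restrictions of $\SMSO$ suffices for decidability, by Thms.~\ref{thm:main}(2) and~\ref{thm:limits}(2). When both are lifted, no sound theory is decidable and no effective one is maximal.

\subsection*{Further Works}
We make no claim of efficiency. Extraction evaluates a term of System~T, and (SC) retains the non-elementary cost noted in~\cite{PR19a}. It would be useful to find fragments with good bounds, and fragments for which the single machine of Rem.~\ref{rem:uniform} can be read off a proof without solving a game. Also, the decidable theory of \S\ref{sec:decidable} is defined semantically, and we do not know a natural axiomatization of it.

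\end{document}
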